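# Every convex polytope in $\mathbb R^n$ has a point with more than $5n/2$ normals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every convex polytope in $\mathbb R^n$, $n\ge2$, has an interior point with at least $2n+2\lfloor n/4\rfloor+2$ normals to the boundary. The best previous bounds in general dimension were $2n+2$ for all polytopes and $2n+4$ for generic simple polytopes. We also prove the sharp bound $10$ for all polytopes in $\mathbb R^3$. This settles the ten-normals conjecture of Nasonov, Panina and Siersma and the $2n+6$ conjecture of Nasonov and Panina.

## 1. Introduction

Let $P\subset\mathbb R^n$ be a convex polytope with nonempty interior, and let $y\in\operatorname{int}P$. A point $z\in\partial P$ is the *base of a normal from $y$* if the hyperplane through $z$ orthogonal to $y-z$ supports $P$. Normals are counted by their bases. Let $\mathcal N(P)$ be the largest number of normals from an interior point.

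Bounding $\mathcal N(P)$ from below is the polyhedral version of the concurrent normals problem. For smooth bodies the conjectured bound is $2n$; see Heil [1] and Pardon [7]. For polytopes the following is known.

* Nasonov, Panina and Siersma [6] proved $\mathcal N(P)\ge 2n+2$ for all $P$, and found a tetrahedron with $\mathcal N=10$. They conjectured that $\mathcal N(P)\ge10$ for every $P\subset\mathbb R^3$.
* Nasonov and Panina [3] proved $\mathcal N(P)\ge10$ for *generic* $P\subset\mathbb R^3$.
* In [4] they proved $\mathcal N(P)\ge2n+4$ for *generic simple* polytopes, $n\ge3$, and conjectured the bound $2n+6$ for large $n$.
* In [5] they proved $\mathcal N(P)\ge14$ for *generic simplices* in $\mathbb R^4$.

Our main result improves the coefficient of $n$ and assumes neither genericity nor simplicity.

**Theorem 1.** *Every convex polytope $P\subset\mathbb R^n$, $n\ge2$, satisfies*
$$\mathcal N(P)\ \ge\ 2n+2\lfloor n/4\rfloor+2\ >\ 5n/2 .$$

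In particular, the bound $2n+6$ holds for all polytopes when $n\ge8$, and no bound of the form $2n+\text{const}$ is optimal.

**Theorem 2.** *Every convex polytope $P\subset\mathbb R^3$ satisfies $\mathcal N(P)\ge10$.*

**Theorem 3.** *Every simplex $P\subset \mathbb R^n$, $n\ge3$, satisfies $\mathcal N(P)\ge 2n+2\lfloor (n-1)/4\rfloor+4$. Every simplex in $\mathbb R^4$ satisfies $\mathcal N(P)\ge14$.*

Together these theorems contain all the lower bounds listed above. Theorem 2 is sharp by the example in [6]. We do not know whether the coefficient $5/2$ is optimal.

The main new step is a recursion for cones (Section 5). We find a point at which the normals of an $a$-dimensional quotient and of a $b$-dimensional face, with $a+b=n-1$, are present simultaneously. We then show that four more normals must appear.

Several other ideas are borrowed. Active regions and the motion away from a vertex come from [6] and [4]. The proof of Theorem 2 follows the plan of [3], which uses acute edges and a binormal. The choice of vertex for the four-dimensional simplex comes from [5].

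## 2. Active faces

A *cone* will mean a polyhedral cone with apex $0$ that has nonempty interior and contains no line. Let $Q\subset\mathbb R^n$, $n\ge1$, be a polytope or a cone. Faces are nonempty and include $Q$. We write $\operatorname{ri}$ for relative interior.

For a face $F$, let $\pi_F$ be the orthogonal projection onto $\operatorname{aff}F$. We call $\pi_Fy$ the *foot* of $F$ at $y$. Put
$$N_F=\{\xi:\langle \xi,q-z\rangle\ge0\ \text{ for all } q\in Q,\ z\in F\},\qquad U_F=\operatorname{ri}F+\operatorname{ri}N_F .$$
The set $U_F$ is open and convex, and $U_Q=\operatorname{int}Q$. The face $F$ is *active* at $y$ if $y\in U_F$, and *weakly active* if $y\in\overline{U_F}=F+N_F$. At an interior point of a polytope, the feet of the active proper faces are distinct bases of normals.

Write $G\lessdot F$ if $G$ is a facet of $F$, and call $\{G,F\}$ an *adjacent pair*. Let $\nu_{GF}$ be the unit vector parallel to $F$, orthogonal to $G$, and pointing into $F$. Define the affine function $\ell_{GF}$ by
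$$\pi_Fy-\pi_Gy=\ell_{GF}(y)\,\nu_{GF}.$$
The polyhedron $\overline{U_F}\cong F\times N_F$ has exactly one facet for each face adjacent to $F$. For $G\lessdot F$, the set $G+N_F$ is a common facet of $\overline{U_G}$ and $\overline{U_F}$, and both polyhedra lie in $\{\ell_{GF}\ge0\}$. Hence
$$F\text{ is active at }y\iff \ell_e(y)>0\text{ for every adjacent pair }e\ni F. \tag{1}$$

A point is *generic* if no $\ell_e$ vanishes there. At a generic point, weakly active faces are active. Faces active at any point stay active at nearby generic points.

**Lemma 1** (Hug and Kabluchko [2]). *The sum of $(-1)^{\dim F}$ over the faces weakly active at a point is $1$ for a polytope and $0$ for a cone.*

Thus the number of active faces at a generic point is odd for a polytope and even for a cone.

For a set $A$ of faces, put $K(A)=\bigcap_{F\in A}U_F$. Call $A$ *maximal* if $K(A)\ne\emptyset$ and no face outside $A$ is active anywhere in $K(A)$.

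**Lemma 2.** *If $A$ is maximal, then $K(A)=\{y:\ell_e(y)>0\text{ for all adjacent pairs }e\subset A\}$.*

*Proof.* Consider a facet of $\overline{K(A)}$. Choose a point $\sigma$ in it that lies on none of the hyperplanes $\{\ell_e=0\}$ except the hyperplane of this facet. Then $\sigma$ is in the relative interior of a facet of some $\overline{U_F}$ with $F\in A$. Let $\{F,X\}$ be the corresponding adjacent pair. Near $\sigma$ we have $U_X=U_F$, so $U_X$ meets $K(A)$ and $X\in A$. Thus every facet inequality of $\overline{K(A)}$ comes from a pair in $A$. ∎

### Cones

For a cone $C$, let $C^*=\{\xi:\langle \xi,x\rangle\ge0\ \forall x\in C\}$. Write $L_F$ for the span of a face $F$, and $0$ for the face $\{0\}$. One-dimensional faces are called *rays*. The map $F\mapsto N_F$ is a bijection onto the faces of $C^*$ that preserves the regions $U_F$.

The *core* of $C$ is $\operatorname{int}C\cap\operatorname{int}C^*$, the set where both $C$ and $0$ are active. It is nonempty: otherwise separation would give a nonzero $\xi\in C^*\cap(-C)$, which is impossible. Define
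$$m(C)=\text{the largest number of faces active at a point of the core}.$$
This number is even, and $m(C)=m(C^*)$. In dimensions $1$ and $2$ all faces are active throughout the core, so $m=2$ and $m=4$ respectively.

**Lemma 3.**

(a) *At $y\in\operatorname{int}Q$, every facet whose hyperplane is nearest to $y$ is active. So if $y$ is close to $x\in\partial Q$, some facet containing $x$ is active.*

(b) *At $y\in\operatorname{int}C^*$, every ray whose unit generator $v$ minimizes $\langle y,v\rangle$ is active. So if $y$ is close to $x\in\partial C^*$, some ray orthogonal to $x$ is active.*

(c) *Every vertex of a polytope farthest from $y$ is active at $y$.*

*Proof.* In (a), the foot lies on the largest ball about $y$ contained in $Q$, and it lies on no other facet. Part (b) is (a) for $C^*$. In (c), a farthest vertex $v$ satisfies $2\langle p-v,y-v\rangle\ge|p-v|^2$ for all $p$ in the polytope. ∎

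For faces $G\subset H$ of $C$, let $[G,H]$ be the set of faces between them. Let $H/G$ be the orthogonal projection of $H$ to $L_H\cap L_G^\perp$. It is a cone in that space. Its faces are the $X/G$ with $X\in[G,H]$, and its vectors $\nu$ are those of the corresponding pairs in $C$.

Group the faces weakly active at a point $x$ according to their feet. We call the groups the *clusters* at $x$. A cluster is *nontrivial* if it has more than one member.

**Lemma 4.** *The cluster at $x$ with foot $z$ is $[G,H]$, where $z\in\operatorname{ri}G$ and $x-z\in\operatorname{ri}N_H$. A member is active at $x$ if and only if the cluster is trivial. For $y$ near $x$, a face $X\in[G,H]$ is active at $y$ if and only if $X/G$ is active in $H/G$ at the projection of $y$. In particular, at a generic point near $x$, every nontrivial cluster has an even number of active members.*

*Proof.* A face $X$ belongs to the cluster exactly when $z\in X$ and $x-z\in N_X$, that is, when $G\subset X\subset H$. Let $X$ be a member and let $e=\{X,X'\}$ be an adjacent pair. Then $\ell_e(x)\ge0$. Equality holds exactly when $\pi_{X'}x=z$, that is, when $X'\in[G,H]$. So near $x$ only the pairs inside $[G,H]$ matter in (1). The last assertion is Lemma 1 for $H/G$. ∎

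## 3. Three tools

The first tool restricts where two feet can meet.

**Lemma 5.**

(a) *Let $X\subsetneq H$ be faces of $Q$, with $X$ weakly active at some $d\in\operatorname{aff}H\setminus\operatorname{aff}X$. Then $\pi_Xx\ne\pi_Hx$ for all $x\in\operatorname{int}Q$. If $X\lessdot H$, then $\nu_{XH}\in N_X$ and $\ell_{XH}>0$ on $\operatorname{int}Q$.*

(b) *Let a face $H$ of a cone $C$ be weakly active at $d$, and let $x\in C^*$ satisfy $\langle\pi_Hx,d\rangle=0$. If $\pi_Hd\neq0$, then $x\in\partial C^*$. If $H$ is active at $d$, then $\pi_Hx=0$.*

*Proof.* (a) The vector $\xi=d-\pi_Xd$ is nonzero, lies in $N_X$, and is parallel to $H$. For $x\in\operatorname{int}Q$ we get $\langle\xi,x-\pi_Xx\rangle>0=\langle\xi,x-\pi_Hx\rangle$. If $X\lessdot H$, then $\xi$ is a positive multiple of $\nu_{XH}$.

(b) The functional $\langle x,\cdot\rangle$ is nonnegative on $C$ and vanishes at $\pi_Hd\in H$. This gives the first claim. If $\pi_Hd\in\operatorname{ri}H$, the functional vanishes on all of $H$. ∎

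The second tool is a mountain pass lemma that needs no genericity.

**Lemma 6.** *Let $S\subset\mathbb R^n$ be finite and not contained in a line through $0$. Let $s_0\ne s_1$ in $S$ satisfy $|s_1|\ge|s_0|$ and $\langle s_0,s\rangle<|s_0|^2$ for all $s\in S\setminus\{s_0\}$. Then there are a unit vector $\omega$ and $0<\rho<|s_0|$ such that the face of $\operatorname{conv}S$ maximizing $\langle\omega,\cdot\rangle$ is a nondegenerate segment with $\rho\omega$ in its relative interior.*

*Proof.* For $\rho>0$, assign to each $s\in S$ the closed cap $\{\omega\in S^{n-1}:\langle\omega,s\rangle\ge\rho\}$. For small $\rho$, the caps of $s_0$ and $s_1$ are joined by a chain of intersecting caps. For $\rho\ge|s_0|$ they are not. By compactness there is a largest $\rho$ for which they are joined, and $\rho<|s_0|$. No cap in a shortest chain for this $\rho$ is a single point.

Form the intersection graph of the nonempty *open* caps. By maximality of $\rho$, the points $s_0$ and $s_1$ lie in different components. So some consecutive $s,s'$ in the chain lie in different components. Let $\omega$ be a common point of their closed caps. No open cap contains $\omega$, since it would meet the open caps of both $s$ and $s'$. Thus $\max_S\langle\omega,\cdot\rangle=\rho$.

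Write the maximizers as $\rho\omega+t$ with $t\perp\omega$. The open caps of two maximizers with nonzero vectors $t$ intersect unless these vectors point in opposite directions. So the vectors of $s$ and $s'$ point in opposite directions, and every other nonzero $t$ is opposite in direction to one of them. ∎

**Corollary 7.** *Let $C$ be a cone, $y\in\operatorname{int}C$, and $\Phi$ a facet active at $y$. Suppose another facet hyperplane is at least as close to $y$ as $L_\Phi$. Then some $(n-2)$-face $R$ is active at $y$ and satisfies $\operatorname{dist}(y,L_R)>\operatorname{dist}(y,L_\Phi)$.*

*Proof.* Write $C=\{y+x:\langle x,s\rangle\le1\ \forall s\in S\}$, with one $s$ for each facet. The hyperplane of $s$ is at distance $1/|s|$ from $y$. Let $s_0$ correspond to $\Phi$. Its foot $y+s_0/|s_0|^2$ lies in $\operatorname{ri}\Phi$, so Lemma 6 applies.

The point $z=y+\omega/\rho$ lies in $C$. The vectors $s$ tight at $z$ span a two-dimensional cone with $\omega$ in its relative interior. So $z$ is the foot of an active $(n-2)$-face, at distance $1/\rho>1/|s_0|$ from $y$. ∎

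The third tool says that, when there is room for only two extra faces, these faces cannot change along the boundary.

**Lemma 8.** *Let $A_0$ be a set of faces of a cone, with $|A_0|$ even. Suppose at most $|A_0|+2$ faces are active at each point of $K_0=K(A_0)$. Let $\Gamma\subset\partial K_0$ be nonempty and connected, and suppose the members of $A_0$ have distinct feet at every point of $\Gamma$. Then there are two faces $X,Y\notin A_0$ that are active at all points of $K_0$ in some neighbourhood of $\Gamma$.*

*Proof.* Fix $\sigma\in\Gamma$. Some $H\in A_0$ is weakly active but not active at $\sigma$. Its cluster is nontrivial and contains no other member of $A_0$. Take a generic $y\in K_0$ near $\sigma$. By Lemmas 1 and 4, the active set at $y$ is $A=A_0\cup\{X,Y\}$, where $X$ belongs to the cluster of $H$ and $Y$ does not.

The set $A$ is maximal, and $\ell_e>0$ on $K_0$ for every pair $e$ meeting $A_0$. By Lemma 2, $K(A)=K_0$ if $X,Y$ are not adjacent, and $K(A)=K_0\cap\{\ell_{XY}>0\}$ if they are. In the second case $\ell_{XY}(\sigma)>0$, because $X$ and $Y$ are weakly active at $\sigma$ with different feet.

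So $K(A)$ coincides with $K_0$ near $\sigma$. The pair $\{X,Y\}$ is therefore uniquely determined by $\sigma$ and locally constant on $\Gamma$, hence constant. ∎

## 4. Moving away from a vertex or a ray

Part (a) below adapts an argument of [6] and [4] to arbitrary polytopes.

**Proposition 9.**

(a) *Let $C$ be the tangent cone at a vertex $V$ of a polytope $P\subset\mathbb R^n$, $n\ge2$. If $k$ faces of $C$ are active at some $u\in\operatorname{int}C$, then at least $k+3$ faces of $P$ are active at some interior point. In particular, $\mathcal N(P)\ge m(C)+2$.*

(b) *If $C\subset\mathbb R^n$ is a cone, $n\ge3$, and a ray $F$ of $C$ lies in $C^*$, then $m(C)\ge m(C/F)+4$.*

*Proof.* (a) We may take $u$ generic for $C$, so that $k$ is even. If the claim fails, then by parity at most $k+1$ faces are active at each interior point.

For small $s>0$, the active set $A$ at $V+su$ does not depend on $s$, and its members are weakly active at $V$. It contains $k$ faces through $V$ and a farthest vertex $v\ne V$. So it consists of exactly these faces and is maximal.

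For pairs $e\subset A$ of faces through $V$, we have $\ell_e(V+su)>0$ for all $s>0$. For pairs $v\lessdot H$ in $A$, we have $\ell_{vH}>0$ on $\operatorname{int}P$, by Lemma 5(a) with $d=V$. By Lemma 2, the active set remains $A$ as long as $V+su\in\operatorname{int}P$. But just before this point leaves $P$, Lemma 3(a) gives an active facet not containing $V$. That facet is not in $A$, a contradiction.

(b) Let $d$ generate $F$. Choose $u$ in the core of $C/F$ with $k=m(C/F)$ active faces. Then $u\in\operatorname{ri}N_F$, so $y_\tau=u+\tau d\in\operatorname{int}C^*$ for all $\tau>0$.

For large $\tau$, the active set $A$ at $y_\tau$ is constant, and its members are weakly active at $d$. It contains $k$ faces of $[F,C]$, the face $0$, and a ray $v\ne F$ given by Lemma 3(b). Suppose $m(C)\le k+2$. Then $A$ consists of exactly these faces and is maximal.

For pairs in $[F,C]$, the value $\ell_e(y_\tau)$ is independent of $\tau$. For pairs containing $0$, we have $\ell_e>0$ on $\operatorname{int}C^*$. For pairs $v\lessdot H$ in $A$, we have $\ell_{vH}>0$ on $\operatorname{int}C$ by Lemma 5(a). So the active set remains $A$ while $\tau>0$ and $y_\tau\in\operatorname{int}C$.

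Since $u\perp d$ and $d\in C^*$, we have $u\notin\operatorname{int}C$. So, as $\tau$ decreases, $y_\tau$ reaches $\partial C$ at some $\tau\ge0$. No facet through that point contains $F$, since $u\in\operatorname{int}(C/F)$. Just before this moment one of these facets is active. It is not in $A$, because $n\ge3$. Hence $m(C)>k+2$, and $m(C)$ is even. ∎

## 5. The recursion for cones

Put $g(k)=2k+2\lfloor k/4\rfloor$.

**Proposition 10.** *Assume that every cone of dimension $k$, $1\le k<n$, has $m\ge g(k)$. Let $C\subset\mathbb R^n$ be a cone, and let $F$ be a face of least dimension with $F\cap C^*\ne\{0\}$. Put $b=\dim F-1$ and $a=n-\dim F$, and suppose $a,b\ge1$. Then*
$$m(C)\ge g(a)+g(b)+2 .$$
*If $a\ge2$, then*
$$m(C)\ge g(a)+g(b)+4.$$

*Proof.* **Step 1: the upper family.** Put $L=L_F$. By minimality of $F$, the set $(L\cap C^*)\setminus\{0\}$ misses the relative boundary of $F$. It is convex and meets $F$, so
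$$(L\cap C^*)\setminus\{0\}\subset\operatorname{ri}F. \tag{2}$$

Choose $u$ in the core of $C/F$ with $m(C/F)$ active faces. Such points form an open subset of $L^\perp$. So we may also require that $u$ avoid every proper subspace of the form $L+L_G^\perp$, where $G$ is a face of $C$.

Let $A^+\subset[F,C]$ be the corresponding set of faces. It contains $F$ and $C$. Put
$$K^+=K(A^+),\qquad \Lambda=u+L,\qquad D=\Lambda\cap C^* .$$
The polyhedron $D$ has $u$ as a vertex and has the nonzero recession cone $L\cap C^*$. We record three facts.

(i) *A face containing $F$ that is active at a point of $\Lambda$ belongs to $A^+$.* Indeed, for pairs $e\subset[F,C]$, the function $\ell_e$ is constant on $\Lambda$.

(ii) *For $y\in\Lambda$ and $H\in A^+$, we have $y-\pi_Hy=u-\pi_Hu\in\operatorname{ri}N_H$.* So the members of $A^+$ have distinct feet at $y$, and each weakly active member is the largest face in its cluster. These feet are nonzero if $y\ne u$, since $\pi_Fy=y-u$.

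(iii) *All points of $D$ of sufficiently large norm lie in $K^+$.* Indeed, in (1) it remains to check the pairs $X\lessdot H$ with $H\in A^+$ and $X\not\supset F$. For these, $\ell_{XH}>0$ on $\operatorname{ri}F$. By (2), $\ell_{XH}$ tends to $+\infty$ at infinity in $D$.

**Step 2: the case $u\in\overline{K^+}$.** Take a nonzero $d\in L\cap C^*$. For $H\in A^+$, the functional $\langle d,\cdot\rangle$ is positive on $\operatorname{ri}H$ but vanishes at $\pi_Hu$. So $H$ is not active at $u$. By (ii), the members of $A^+$ lie in distinct nontrivial clusters at $u$. The cluster of $F$ is $[0,F]$.

Take $w$ in the core of the cone $F\subset L$ with $m(F)$ active faces. For small $\varepsilon>0$, all of $A^+$ and $m(F)$ members of $[0,F]$, including $0$, are active at $u+\varepsilon w$. At a nearby generic point, the cluster of each $H\in A^+\setminus\{F\}$ has at least two active members. Since $m(F)\ge g(b+1)\ge g(b)+2$, we get
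$$m(C)\ge m(F)+2\bigl(m(C/F)-1\bigr)\ge g(b)+2g(a).$$
This proves both assertions in this case, because $g(a)\ge 2a$.

From now on assume $u\notin\overline{K^+}$. Lemma 5(b) and (ii) give one more fact.

(iv) *If a face $T$ satisfies $K^+\cap N_T\neq\emptyset$, then $\pi_Hy\notin L_T$ for all $H\in A^+$ and all $y\in D\cap\overline{K^+}$.*

**Step 3: the lower family.** The relative interiors of the faces of $D$ are the nonempty sets $\Lambda\cap\operatorname{ri}N_G$. If such a set is nonempty, then $u\in L+L_G^\perp$, so $L+L_G^\perp=\mathbb R^n$ by the choice of $u$. Hence $\pi_G(L)=L_G$, and the set has dimension $b+1-\dim G$.

Travel in from infinity along an unbounded edge of $D$, and continue along edges to $u$. By (iii), there is a first point $x$ outside $K^+$. It lies in $\overline{K^+}$, so $x\ne u$. Let $I$ be the open part of the last edge traversed, up to $x$. Then
$$I\subset K^+\cap\operatorname{ri}N_G\quad\text{for a face $G$ with }\dim G=b .$$
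Either $I$ is unbounded, or its other endpoint is a vertex $x'$ of $D$ lying in $K^+$.

Choose $c$ in the core of the cone $G\subset L_G$ with $m(G)$ active faces. Let $A^-\subset[0,G]$ be the set of these faces. It contains $0$ and $G$. Choose $w\in L$ with $\pi_Gw=c$, and put
$$A_0=A^+\cup A^-,\quad K_0=K(A_0),\quad \Pi=\operatorname{aff}I+\mathbb R_{>0}\,w,\quad Z=K_0\cap\Pi .$$
Here $\Pi\subset\Lambda$ is an open half-plane, and $K_0$ lies in the core of $C$. The number $|A_0|=m(C/F)+m(G)$ is even and at least $g(a)+g(b)$.

For each $y\in I$, Lemma 4 applied to the cluster $[0,G]$ shows that $y+tw\in Z$ for small $t>0$. So $\overline Z$ is a convex polygon, possibly unbounded, that contains $\overline I$. In fact $\overline I$ is a whole side of $\overline Z$: the points of $\operatorname{aff}I$ beyond $x$ are outside $\overline{K^+}$, and those beyond $x'$, if it exists, are outside $C^*$.

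At $x$, some $H_0\in A^+$ is weakly active but not active. The members of $A^-$ have foot $0$ there. By (ii), the nontrivial cluster of $H_0$ contains no other member of $A_0$. So a face outside $A_0$ is active at generic points of $K_0$ near $x$. By parity, $m(C)\ge|A_0|+2$. This proves the first assertion.

**Step 4: two extra faces are not enough.** Let $a\ge2$, and suppose that $m(C)=|A_0|+2$. It suffices to derive a contradiction.

Follow the boundary of $\overline Z$ from $x$, away from $I$. This gives an open polygonal arc $\Gamma\subset\Pi\cap\partial K_0$, which either ends at $x'$ or goes to infinity.

The members of $A_0$ have distinct feet at each $\sigma\in\Gamma$. For two members of $A^+$, this is (ii). For $H\in A^-$, the foot is a positive multiple of $\pi_Hc$ and so lies in $\operatorname{ri}H$. For one member of each family, apply (iv) with $T=G$.

By Lemma 8, there are two faces $X,Y\notin A_0$ such that $A=A_0\cup\{X,Y\}$ is the active set at all points of $K_0$ near $\Gamma$. Lemma 4 then gives the following.

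$(*)$ *At each point of $\overline\Gamma$, all members of $A$ are weakly active, and each nontrivial cluster contains an even number of them.*

At $x$, the cluster of $H_0$ thus contains exactly one of $X,Y$, say $X$. The cluster with foot $0$ contains $A^-$, which has even size. It contains neither $X$ nor a member of $A^+$, so it does not contain $Y$ either. Therefore
$$X\subsetneq H_0,\qquad \pi_Xx=\pi_{H_0}x\ne0,\qquad \pi_Yx\ne0. \tag{3}$$

If $\sigma\in\Gamma\cap K^+$, some member of $A^-$ is not active at $\sigma$. By $(*)$, its cluster contains $X$ or $Y$. So
$$\text{at each }\sigma\in\Gamma\cap K^+,\text{ one of }X,Y\text{ has the same foot as a member of }A^-. \tag{4}$$

*Case 1: $\Gamma$ ends at $x'$.* Let $x'\in\operatorname{ri}N_{G'}$. Since $x'\in K^+$, we may let $\sigma\to x'$ in (4). We find that one of $X,Y$ lies in the cluster $[0,G']$ at $x'$. This cluster contains $A^-$ and no member of $A^+$, so by $(*)$ it contains both $X$ and $Y$. Then (3) gives $\pi_{H_0}x\in L_X\subset L_{G'}$. This contradicts (iv) with $T=G'$.

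*Case 2: $\Gamma$ goes to infinity.* Let $d$ be the direction of its last side. Since $\Gamma\subset D$, we have $d\in\operatorname{ri}F$ by (2). The faces $X$ and $Y$ are weakly active at $d$, because $\overline{U_X}$ and $\overline{U_Y}$ are closed cones. We show that $\{X,Y\}$ contains faces of three different dimensions.

*A ray.* By (iii) there is a point $\sigma\in\Gamma\cap K^+$. By (4), some $T\in\{X,Y\}$ has $\pi_T\sigma\in L_G$, so $\langle\pi_T\sigma,x\rangle=0$. By (3) and Lemma 5(b), $\sigma\in\partial C^*$. By Lemma 3(b), $A$ contains a ray orthogonal to $\sigma$. At $\sigma$ this ray has the same foot as the face $0\in A_0$, so it is not in $A_0$.

*A facet.* The face $X$ is active at some points of $Z\subset\Lambda$, so $X\not\supset F$ by (i). Hence $d\in L_{H_0}\setminus L_X$. By (3) and Lemma 5(a), $x\in\partial C$. By Lemma 3(a), $A$ contains a facet $\Phi\ni x$. Since $u\in\operatorname{int}(C/F)$, this facet does not contain $F$. Also $\dim\Phi>b$. So $\Phi\notin A_0$.

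*An $(n-2)$-face.* Take $y\in Z$ close to $\Gamma$ and far out in the direction $d$. Since $d\notin L_\Phi$, we can arrange $\operatorname{dist}(y,L_\Phi)>|u|$. Every face $H\supset F$ satisfies $\operatorname{dist}(y,L_H)\le|u|$, and at least one such face is a facet. Corollary 7 therefore gives an active $(n-2)$-face $R\not\supset F$. Since $n-2=a+b-1>b$, we have $R\notin A_0$.

As $n\ge4$, the dimensions $1$, $n-2$ and $n-1$ are distinct. But $A\setminus A_0$ has only two members, a contradiction. ∎

**Theorem 11.** *Every cone $C\subset\mathbb R^n$, $n\ge1$, satisfies $m(C)\ge g(n)$.*

*Proof.* We use induction on $n$. The cases $n=1,2$ were noted in Section 2, so let $n\ge3$.

Let $y$ generate an extreme ray of $C\cap C^*$. It lies in the relative interiors of a face of $C$ and a face of $C^*$. By extremality, the spans of these faces meet only in $\mathbb Ry$, so their dimensions sum to at most $n+1$. Replacing $C$ by $C^*$ if necessary, we may assume that a face $F$ of least dimension with $F\cap C^*\neq\{0\}$ has $\dim F\le(n+1)/2$. Put $b=\dim F-1$ and $a=n-\dim F$.

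If $n=3$ and $b=1$, Proposition 10 gives $m(C)\ge6=g(3)$. In all other cases $a\ge2$. Apply Proposition 9(b) if $b=0$, and Proposition 10 if $b\ge1$. We get
$$m(C)\ge g(a)+g(b)+4=2n+2\bigl(\lfloor a/4\rfloor+\lfloor b/4\rfloor+1\bigr)\ge g(n).$$
The last inequality holds because $n=a+b+1\le4\lfloor a/4\rfloor+4\lfloor b/4\rfloor+7$. ∎

**Proof of Theorem 1.** Apply Theorem 11 to the tangent cone at any vertex, and use Proposition 9(a). ∎

## 6. Proof of Theorem 2

Suppose that $P\subset\mathbb R^3$ has $\mathcal N(P)<10$. Let $f_i$ be the number of active $i$-faces at a generic interior point. Lemma 1 gives $f_0+f_2=f_1+2$, so
$$f_1\le3,\qquad f_0+f_2\le5. \tag{5}$$
Thus at most nine faces, including $P$, are active at any interior point.

Let $C$ be the tangent cone at any vertex. By Proposition 9(a), at most six faces are active at each point of $\operatorname{int}C$. By Lemma 1, at most two of them are rays. By Proposition 9(b) and duality, no ray of $C$ lies in $C^*$, and no ray of $C^*$ lies in $C$.

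Identify rays with their unit generators. Call a ray of $C$, or an edge of $P$, *sharp* if its dihedral angle is at most $\pi/2$. A sharp ray $v$ satisfies $C/v\subset N_v$, so it is active throughout the core. The next lemma is a version of [3, Proposition 2] without genericity.

**Lemma 12.** *The cone $C$ has exactly two sharp rays $v_1,v_2$. Its core is $\{y\in\operatorname{int}C:\langle y,v_1\rangle>0,\ \langle y,v_2\rangle>0\}$.*

*Proof.* Call a ray $v$ *essential* if there is a point $x\in N_v\cap\operatorname{int}C$. We first show that essential rays are sharp.

Suppose that the angle at such a ray $v$ is obtuse. Let $\Psi_1,\Psi_2$ be the facets at $v$. Let $\eta_i$ be their inner unit normals, put $r_i=\nu_{v\Psi_i}$, and let $w_i$ generate the other ray of $\Psi_i$. In the plane $v^\perp$, the vectors $r_1,\eta_2,x,\eta_1,r_2$ occur in this weak angular order.

If $\langle w_1,v\rangle\le0$, then $r_1\in\Psi_1$. This gives $\eta_2\in\operatorname{cone}(r_1,x)\subset C$, which is excluded. The same applies to $w_2$. So we may scale the generators so that $w_i=v+\alpha_ir_i$ with $\alpha_i>0$.

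Define $q\in v^\perp$ by $\langle q,r_i\rangle=\alpha_i$ for $i=1,2$. Then $q\in\operatorname{ri}N_v\subset\operatorname{int}(C/v)$, so $t_i=\langle q,\eta_i\rangle>0$. Put
$$y=v+q=w_1+t_1\eta_1=w_2+t_2\eta_2 .$$
Some convex combination of $t_1\eta_1$ and $t_2\eta_2$ is a positive multiple of $x$. Hence $y\in\operatorname{int}C$. At $y$, the ray $v$ is active, and the ray of $w_i$ forms a two-element cluster with $\Psi_i$. By Lemma 4, all three rays are active at $y+\varepsilon v$ for small $\varepsilon>0$. This is a contradiction.

Next, let $y\in\operatorname{int}C$ have positive inner product with every essential ray. Then $y$ is in the core. Otherwise the segment from a core point to $y$ would meet some facet $N_v$ of $C^*$. This $v$ would be essential, yet positive on both ends of the segment.

If there were at most one essential ray, take it as $v$, or take any ray if there is none. For $y_0$ in the core, $v+\varepsilon y_0$ would lie in the core for every $\varepsilon>0$. Then $v\in C^*$, which is excluded. So there are at least two essential rays. There are at most two sharp rays, since all of them are active on the core. The lemma follows. ∎

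The sharp edges of $P$ therefore form disjoint closed polygons. For generic $y\in\operatorname{int}P$, consider the distance from $y$ along these polygons. Each active sharp edge contains a local minimum. Each local maximum is a vertex, and this vertex is active by Lemma 12. Minima and maxima alternate, so
$$f_0\ \ge\ \text{the number of active sharp edges}. \tag{6}$$

**A binormal.** We claim that there are a vertex $V$, an edge $E\not\ni V$ and a point $W\in\operatorname{ri}E$ such that
$$V\in\overline{U_E},\qquad W\in U_V .$$

Apply Lemma 6 to the vertices of the difference body $P-P$, with $s_0$ of largest norm and $s_1=-s_0$. Let $F_\pm$ be the face of $P$ maximizing $\langle\pm\omega,\cdot\rangle$. Then $F_+-F_-$ is a segment, and $\rho\omega\in\operatorname{ri}F_+-\operatorname{ri}F_-$. So the two faces are a vertex and an edge, or two parallel edges. Replacing $\omega$ by $-\omega$ exchanges them.

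In the first case we may assume $F_-=\{V\}$, and we take $E=F_+$ and $W=V+\rho\omega$.

In the second case, $F_-+\rho\omega$ and $F_+$ overlap in a nondegenerate segment. After exchanging the faces if necessary, one end of this segment is $V+\rho\omega$ for an endpoint $V$ of $F_-$. Take $E=F_+$ and $W=V+\rho\omega+\varepsilon\nu_{VF_-}$ with small $\varepsilon>0$. This proves the claim.

**The contradiction.** Move $W$ slightly into the core of the dihedral angle at $E$. This gives a generic point $y_1\in\operatorname{int}P$ at which $V$, $E$ and both facets at $E$ are active. Put $y_s=V+s(y_1-V)$. By convexity, $y_s\in\operatorname{int}P\cap U_E\cap U_V$ for $0<s\le1$.

For small $s>0$, the point $y_s$ is generic and has a fixed active set $A$, whose members are weakly active at $V$. The set $A$ contains $V$, a farthest vertex, the edge $E$, and the two sharp edges at $V$. By Lemma 1 for the tangent cone, it also contains two facets through $V$. Since $A$ has three edges, it has nine members and is maximal.

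Every adjacent pair in $A$ is of one of three kinds:

* both faces contain $V$;
* one of the faces is $E$;
* the pair is $X\lessdot H$ with $V\in H\setminus X$.

In each case $\ell_e(y_1)>0$; for the third kind use Lemma 5(a) with $d=V$. By Lemma 2, the active set at $y_1$ is also $A$. So $A$ contains both facets at $E$.

If no facet contains both $V$ and $E$, then $f_2\ge4$ and $f_0\ge2$, contradicting (5).

Otherwise exactly one facet $\Phi$ contains both, and $f_2\ge3$. Lemma 5(a) gives $\nu_{E\Phi}\in N_E$, so $E$ is sharp. Now (6) gives $f_0\ge3$, again contradicting (5). ∎

## 7. Proof of Theorem 3

Let $V$ be an endpoint of a longest edge of the simplex, and let $C$ be the tangent cone at $V$. This edge makes an acute angle with every other edge at $V$, so its ray $F$ lies in $C^*$. Proposition 9 and Theorem 11 give
$$\mathcal N(P)\ge m(C/F)+6\ge g(n-1)+6 ,$$
which is the first assertion.

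Now let $n=4$. Following [5], let $O$ be the incentre, $V$ a vertex farthest from $O$, and $C$ the tangent cone at $V$. By Lemma 3, $y=O-V$ is in the core of $C$, and all four facets of $C$ are active at $y$.

Let $\eta_1,\dots,\eta_4$ be their inner unit normals. The vector $y$ is a positive combination of the $\eta_i$ and has the same inner product with each. So the tetrahedron $T=\operatorname{conv}\{\eta_i\}$ contains its circumcentre in its interior.

The projection of $y$ to the span of three of the $\eta_i$ is a positive multiple of the circumcentre of their triangle. So the ray orthogonal to these three normals is active if that triangle is acute.

It suffices to show that $T$ has two acute faces. Then six odd-dimensional faces of $C$ are active at $y$, so at least twelve faces are active at a nearby generic point. Proposition 9(a) then gives $\mathcal N(P)\ge14$.

After translating and scaling, the vertices of $T$ are unit vectors $p_i$ with $\sum\lambda_ip_i=0$, where $\lambda_i>0$ and $\sum\lambda_i=1$. The triangle inequality gives $\lambda_i<\frac12$. Put $[ikj]=\langle p_i-p_k,p_j-p_k\rangle$. For $\{i,j,k,l\}=\{1,2,3,4\}$, direct expansion gives
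$$\lambda_k[ikj]+\lambda_l[ilj]=1+\langle p_i,p_j\rangle>0, \tag{7}$$
$$\lambda_j[ikj]+\lambda_l[ikl]=(\tfrac12-\lambda_i)\,|p_i-p_k|^2>0. \tag{8}$$

Suppose three faces are not acute. Label their common vertex $p_4$, and let $p_1$ be a vertex farthest from $p_4$. None of their three non-acute angles is at $p_1$. By (8), these angles are at distinct vertices, hence at $p_2,p_3,p_4$. By (7), $[124]$ and $[134]$ are not both nonpositive. So, up to exchanging $2$ and $3$, the numbers $[142]$, $[134]$ and $[324]$ are all nonpositive. With $d_{ij}=|p_i-p_j|^2$, we obtain
$$d_{12}\ge d_{14}\ge d_{13}+d_{34}\ge d_{13}+d_{23}.$$
Thus $[132]\le0$. Together with $[142]\le0$, this contradicts (7). ∎

## References

1. E. Heil, *Concurrent normals and critical points under weak smoothness assumptions*, Ann. New York Acad. Sci. 440 (1985), 170–178.
2. D. Hug, Z. Kabluchko, *An inclusion-exclusion identity for normal cones of polyhedral sets*, arXiv:1612.07915.
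3. I. Nasonov, G. Panina, *Each generic polytope in $\mathbb R^3$ has a point with ten normals to the boundary*, arXiv:2411.12745.
4. I. Nasonov, G. Panina, *On $2n+4$ normals conjecture for convex polytopes in $\mathbb R^n$*, arXiv:2510.22695.
5. I. Nasonov, G. Panina, *Each simplex in $\mathbb R^4$ has a point with at least 14 emanating normals to its boundary*, arXiv:2610.13475.
6. I. Nasonov, G. Panina, D. Siersma, *Concurrent normals problem for convex polytopes and Euclidean distance degree*, Acta Math. Hungar. 174 (2024), 522–538.
7. J. Pardon, *Concurrent normals to convex bodies and spaces of Morse functions*, Math. Ann. 352 (2012), 55–71.
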